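\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\varepsilon}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\res}{\operatornamewithlimits{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the asymptotics of Rademacher's coefficients\\ at every root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Sullivan found the complete asymptotic expansion, as $N\to\infty$, of each Laurent coefficient of $1/((1-q)\cdots(1-q^N))$ at each root of unity. We give a short, self-contained proof of his theorem. One application of Euler--Maclaurin summation estimates the product on the whole contour, and the contour is justified by an averaging argument that needs no numerical values of the dilogarithm. His expansion of Sylvester waves follows as well.
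\end{abstract}

\section{Introduction}

\subsection{Restricted partitions}
Partitions with at most $N$ parts are generated by $1/(q)_N$, where $(q)_N:=\prod_{j=1}^N(1-q^j)$. At a primitive $k$th root of unity $\xi$, this rational function has a Laurent series
\[
\frac1{(q)_N}=\sum_{m\in\Z} A_m(\xi,N)\,(q-\xi)^m,
\]
in which $A_m(\xi,N)=0$ for $m<-\lfloor N/k\rfloor$. We are interested in the coefficient $A_m(\xi,N)$ when $m$ and $\xi$ are fixed and $N$ is large.

\subsection{Rademacher's conjecture}
For $m<0$ the numbers $A_m(\xi,N)$ are the partial fraction coefficients of $1/(q)_N$. Rademacher \cite[p.~302]{Ra} predicted that they tend to the coefficients in his decomposition of the infinite product. Computations of Sills and Zeilberger \cite{SZ} pointed instead to growing oscillations. The conjecture was then refuted by Drmota and Gerhold \cite{DG}, who found the main term for $\xi=1$, and independently by O'Sullivan \cite{OS16a,OS16b}, who expanded a certain finite sum of the coefficients. The full description, for all $m$ and $\xi$ and to all orders, came in \cite{OS20}. Our purpose is to give a simpler proof of it.

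\subsection{Main results}
Throughout, $\log$ and non-integral powers take principal values. Let $\li(w)=\sum_{j\ge1}w^j/j^2$ be the dilogarithm, and let $w_0$ be the solution of
\begin{equation}\label{w0}
\li(w)=2\pi i\log w,\qquad 0<|w|<1 .
\end{equation}
Put $z_0:=2\pi i+\log(1-w_0)$, so that $w_0=1-e^{z_0}$. Numerically $w_0\approx0.916-0.182i$ and $z_0\approx-1.606+7.423i$, but we will not use these values. Write $N_k$ for the least nonnegative residue of $N$ modulo $k$. For a primitive $k$th root of unity $\rho$ define
\begin{align}
K(\rho)&:=\frac{-z_0}{2\pi i\,e^{z_0/2}}\cdot\frac{(w_0/k)^{1/2}}{(1-e^{z_0/k})^{1/2}}
\prod_{\nu=1}^{k-1}\left(\frac{1-\rho^{-\nu}e^{z_0/k}}{1-\rho^{-\nu}}\right)^{\nu/k-1/2},\label{K}\\
H(\rho,N_k)&:=w_0^{N_k/k}\prod_{j=1}^{N_k}\bigl(1-\rho^je^{z_0/k}\bigr)^{-1}.\notag
\end{align}

\begin{theorem}[{\cite[Thm.~1.3]{OS20}}]\label{main}
Let $m\in\Z$, let $r\ge1$ be an integer and let $\xi$ be a primitive $k$th root of unity. For every $N\ge1$,
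\begin{equation}\label{maineq}
\frac{A_m(\xi,N)}{N^{m-1}}=w_0^{-N/k}\sum_{j=0}^{r-1}\frac{e_{m,j}(\xi,N_k)}{N^j}
+\overline{w_0^{-N/k}}\sum_{j=0}^{r-1}\frac{\overline{e_{m,j}(\overline\xi,N_k)}}{N^j}
+O\left(\frac{|w_0|^{-N/k}}{N^r}\right),
\end{equation}
where the implied constant depends only on $k$, $m$ and $r$. Formula \eqref{emj} gives all the coefficients explicitly, and
\begin{equation}\label{em0}
e_{m,0}(\rho,N_k)=K(\rho)\,\rho^{-m}(z_0/k)^{-m-1}H(\rho,N_k).
\end{equation}
\end{theorem}

The cases $\xi=1$ and $\xi=-1$ are Theorems 1.1 and 1.2 of \cite{OS20}. The remaining theorem in the introduction of that paper concerns the Sylvester waves
\begin{equation}\label{wave}
W_k(N,n):=-\sum_\xi\xi^{-n}\res_{h=0}\frac{e^{-nh}}{(\xi e^h)_N},
\end{equation}
where $\xi$ runs over the primitive $k$th roots of unity. It follows from our argument with only a change of weight function.

\begin{theorem}[{\cite[Thm.~1.4]{OS20}}]\label{waves}
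Let $k,r\ge1$ be integers and let $\lambda'>0$. If $N\ge1$ and $n$ are integers and $\lambda:=n/N$ lies in $[-\lambda',\lambda']$, then
\[
W_k(N,n)=\Re\Bigg[w_0^{-N/k}\sum_{j=0}^{r-1}\frac{a_{\lambda,j}(N_k,n_k)}{N^{j+2}}\Bigg]+O\left(\frac{|w_0|^{-N/k}}{N^{r+2}}\right),
\]
with coefficients given by \eqref{alj} and an implied constant depending only on $k$, $r$ and $\lambda'$.
\end{theorem}

\subsection{Methods of proof}
The general plan is due to Drmota and Gerhold \cite{DG}. One writes the coefficient as a Cauchy integral, rescales so that $q-\xi$ has size $1/N$, and moves the contour through the saddle-points $z_0$ and $\overline{z_0}$ of
\begin{equation}\label{p}
p(z):=\frac{\li(e^z)-\pi^2/6}{z}\qquad(\Re z\le0,\ z\ne0).
\end{equation}
This requires an estimate for the product and a proof that the saddle-points dominate the rest of the contour. We simplify both steps.

In \cite{DG,OS20} the product is expanded by Mellin transforms, which for $k>1$ brings in the Hurwitz zeta function and Jonqui\`ere's formula. The result holds only in the left half-plane, so further estimates are needed near the imaginary axis and to its right. In Section \ref{sec-prod} we first divide out the zeros at $q=\xi$. What remains is the exponential of a Riemann sum of analytic functions, and we obtain a single expansion valid on the entire contour.

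The upper half of the contour in \cite{OS20} has seven sides. On six of them the integrand is controlled through numerical bounds for $\Re p$ or for Clausen's function. On the side containing $z_0$, the required inequality is quoted from \cite[Cor.~5.5]{OS16a}, where it rests on approximations to $p$, $p'$ and $p''$. In Section \ref{sec-path} we use instead that $\Re p(tz_0)$ is the average of the elementary function $-\log|1-e^{sz_0}|$ over $0<s<t$. The inequality then follows from the sign of one derivative and a pairing of half-periods.

Several ingredients come from the earlier papers. Euler--Maclaurin summation is applied to real trigonometric products in \cite{DG,OS16a,OS20}, and combining it with Stirling's series to handle a logarithmic endpoint is a standard device. From \cite{OS20} we take the idea of crossing $z_0$ along the ray from the origin, the comparison of the right half-plane with the imaginary axis, and the reduction to $k\mid N$. Lemmas \ref{locate} and \ref{perron} are essentially known, and are proved for completeness. No result of these papers is assumed.

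\section{Estimating the product}\label{sec-prod}

Fix a primitive $k$th root of unity $\xi$. We work in the slit plane
\[
\Omega:=\C\setminus\{iy: y\in\R,\ |y|\ge2\pi\},
\]
which is star-shaped about $0$. The $k$ entire functions
\[
E_0(z):=\frac{e^{z/k}-1}{z/k},\qquad E_\nu(z):=\frac{1-\xi^{-\nu}e^{z/k}}{1-\xi^{-\nu}}\quad(1\le\nu\le k-1)
\]
equal $1$ at $z=0$. Since $\prod_{\nu=0}^{k-1}(1-\xi^{-\nu}y)=1-y^k$ and $\prod_{\nu=1}^{k-1}(1-\xi^{-\nu})=k$, their product is $(e^z-1)/z$, which has no zeros in $\Omega$. So $E_\nu=e^{F_\nu}$ with $F_\nu$ holomorphic on $\Omega$ and $F_\nu(0)=0$. The sum $F:=\sum_\nu F_\nu$ is the logarithm of $(e^z-1)/z$ that vanishes at $0$. When $\Re z<0$ we have
\begin{equation}\label{branch}
F_0(z)=\log(1-e^{z/k})-\log(-z/k),\qquad F_\nu(z)=\log(1-\xi^{-\nu}e^{z/k})-\log(1-\xi^{-\nu})
\end{equation}
for $\nu\ge1$, and $F(z)=\log(1-e^z)-\log(-z)$. Indeed, in each case the two sides are continuous logarithms of the same function, and both tend to $0$ as $z\to0^-$.

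With $B_\ell(x)$ the Bernoulli polynomials and $B_\ell=B_\ell(0)$, define
\begin{align*}
P(z)&:=-\frac1z\exp\left(1-\int_0^1F(tz)\,dt\right),\qquad\qquad
f_0(z):=\sum_{\nu=0}^{k-1}\Big(\frac\nu k-\frac12\Big)F_\nu(z),\\
f_\ell(z)&:=\frac{(-kz)^\ell}{(\ell+1)!}\sum_{\nu=0}^{k-1}B_{\ell+1}\Big(\frac\nu k\Big)\Big(F_\nu^{(\ell)}(z)-F_\nu^{(\ell)}(0)\Big)-\frac{k^\ell B_{\ell+1}}{\ell(\ell+1)}\qquad(\ell\ge1).
\end{align*}
These are holomorphic on $\Omega\setminus\{0\}$, and $P$ is independent of $\xi$ and $k$.

\begin{theorem}\label{product}
Let $M=kn$ with $n$ a positive integer. Then $(\xi e^{z/(kM)})_M$ has no zeros in $\Omega\setminus\{0\}$. For each $L\ge1$, uniformly on compact subsets of $\Omega\setminus\{0\}$,
\[
\frac1{(\xi e^{z/(kM)})_M}=\frac{P(z)^n}{\sqrt{2\pi n}}\exp\Bigg(\sum_{\ell=0}^{L-1}\frac{f_\ell(z)}{M^\ell}+O(M^{-L})\Bigg).
\]
\end{theorem}

\begin{proof}
Put $q=\xi e^{z/(kM)}$, and list the exponents $1,\dots,M$ as $kj-\nu$ with $1\le j\le n$ and $0\le\nu\le k-1$. Then
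\[
1-q^{kj}=-\frac{jz}{kn}\,E_0\Big(\frac jn z\Big),\qquad
1-q^{kj-\nu}=(1-\xi^{-\nu})\,E_\nu\Big(\frac{j-\nu/k}{n}z\Big)\quad(\nu\ge1).
\]
Multiplying these gives the exact formula
\begin{equation}\label{exact}
(q)_M=(-z)^n\,\frac{n!}{n^n}\,\exp\Bigg(\sum_{\nu=0}^{k-1}\sum_{j=1}^nF_\nu\Big(\frac{j-\nu/k}{n}z\Big)\Bigg)\qquad(z\in\Omega),
\end{equation}
and the first claim follows.

For smooth $f:[0,1]\to\C$ and $0\le\theta\le1$, the Euler--Maclaurin formula \cite[23.1.32]{AS} says that
\[
\sum_{j=0}^{n-1}f\Big(\frac{j+\theta}n\Big)=n\int_0^1f(t)\,dt+\sum_{\ell=0}^{L-1}\frac{B_{\ell+1}(\theta)}{(\ell+1)!}\,\frac{f^{(\ell)}(1)-f^{(\ell)}(0)}{n^\ell}+O_L\Big(\frac{\max|f^{(L+1)}|}{n^{L}}\Big).
\]
Apply it to the inner sum in \eqref{exact}, with $f(t)=F_\nu(tz)$ and $\theta=1-\nu/k$. The error is uniform, because the points $tz$ stay in a compact subset of $\Omega$. Now use $B_{\ell+1}(1-x)=(-1)^{\ell+1}B_{\ell+1}(x)$ and Stirling's series
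\[
\frac{n!}{n^n}=\sqrt{2\pi n}\,\exp\Bigg(-n+\sum_{\ell=1}^{L-1}\frac{B_{\ell+1}}{\ell(\ell+1)n^\ell}+O(n^{-L})\Bigg),
\]
and take reciprocals.
\end{proof}

Since $\int_0^1\log t\,dt=-1$, the size of $P$ is given by
\begin{equation}\label{u}
u(z):=\log|P(z)|=-\int_0^1\log|1-e^{tz}|\,dt\qquad(z\in\Omega\setminus\{0\}).
\end{equation}
For $\Re z<0$, integrating the series for $\log(1-e^{tz})$ term by term shows that $p(z)=-\int_0^1\log(1-e^{tz})\,dt$. Hence $P(z)=e^{p(z)}$ there. By continuity, $u=\Re p$ wherever both are defined.

\section{The path of integration}\label{sec-path}

\subsection{The saddle-point}
The zeros of the dilogarithm on all its branches are determined in \cite{OS16c}. We need only a rough location for one of them.

\begin{lemma}\label{locate}
Equation \eqref{w0} has exactly one solution $w_0$. Writing $z_0=-a+ib$, we have
\begin{equation}\label{box}
1<a<2\pi<b<5\pi/2.
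\end{equation}
\end{lemma}

\begin{proof}
On the convex set $\Re s<0$, the derivative of $\li(e^s)-2\pi is$ has imaginary part $-\arg(1-e^s)-2\pi<0$. Integrating along segments shows that this function is injective, which gives uniqueness.

Let $D$ be the quarter disc $|s|\le\pi/12$, $\Re s\le0$, $\Im s\le0$. If $s\in D$ and $w=e^s$, then $|1-w|\le|s|<1/e$. So for $0\le t\le 1$ we have $|1-tw|\le1-t/2$ and $\Im(1-tw)\ge0$. It follows that
\[
\li(w)=-\int_0^1\log(1-tw)\,\frac{dt}t
\]
has real part at least $1/2$ and imaginary part at most $0$. Its modulus is at most $\pi^2/6$. Thus $s\mapsto\li(e^s)/(2\pi i)$ maps $D$ into itself, and by Brouwer's theorem it has a fixed point $s_0$, which satisfies $\Im s_0\le-1/(4\pi)$.

Put $w_0=e^{s_0}$. Then $\Im w_0<0$, so the integral gives $\Im\li(w_0)<0$, and hence $|w_0|<1$. Therefore $w_0$ solves \eqref{w0} and $1-w_0$ lies in the open first quadrant. Finally $e^{-2\pi}<\sin(1/(4\pi))\le|1-w_0|<1/e$, and \eqref{box} follows.
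\end{proof}

Euler's identity $\li(w)+\li(1-w)=\pi^2/6-\log w\,\log(1-w)$ at $w=w_0$ reads $\li(e^{z_0})-\pi^2/6=-z_0\log w_0$. Together with $(zp(z))'=-\log(1-e^z)$ and its derivative, this gives
\begin{equation}\label{saddle}
p(z_0)=-\log w_0,\qquad p'(z_0)=0,\qquad z_0\,p''(z_0)=e^{z_0}/w_0.
\end{equation}
Set $U:=u(z_0)=-\log|w_0|>0$.

\subsection{The ray through the saddle-point}
The ray $\{tz_0:t>0\}$ reaches height $2\pi$ at $t_0:=2\pi/b$ and height $5\pi/2$ at $t_1:=5\pi/(2b)$. By \eqref{box}, $t_0<1<t_1$.

\begin{prop}\label{ray}
We have $u(tz_0)<U$ for all $t\ge t_0$ with $t\ne1$. Also $\Re(z_0e^{z_0}/w_0)<0$.
\end{prop}

\begin{proof}
Let $\phi(s):=-\log|1-e^{sz_0}|$, so that $\phi(1)=U$. By \eqref{u}, $t\,u(tz_0)=\int_0^t\phi(s)\,ds$. Subtracting the case $t=1$ gives
\begin{equation}\label{average}
t\,\bigl(u(tz_0)-U\bigr)=\int_1^t\bigl(\phi(s)-\phi(1)\bigr)\,ds.
\end{equation}
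For $t_0\le s\le t_1$, both $\cos bs$ and $\sin bs$ are nonnegative and their sum is at least $1$. As $b>a$,
\[
\frac d{ds}\,|1-e^{sz_0}|^2=2e^{-as}\bigl(a\cos bs+b\sin bs-ae^{-as}\bigr)>0 .
\]
So $\phi'<0$ on $[t_0,t_1]$, and \eqref{average} is negative for $t\ne1$ in this interval. Also $\Re(z_0e^{z_0}/w_0)=\phi'(1)<0$.

Since $\phi(1)>0$, it remains to show that $\int_{t_1}^t\phi(s)\,ds\le0$ for $t>t_1$. Suppose $s\ge t_1$ and $\cos bs\le0$. Put $x:=-e^{-as}\cos bs$ and $\kappa:=e^{-a\pi/b}$. By \eqref{box} we have $0\le x<1/e<2/5$ and $\kappa<e^{-2/5}$, so $\kappa(1+x)<1$. Taking real parts shows that
\[
|1-e^{sz_0}|\ge1+x,\qquad|1-e^{(s+\pi/b)z_0}|\ge1-\kappa x,
\]
and $(1+x)(1-\kappa x)=1+x(1-\kappa(1+x))\ge1$. Therefore
\[
\phi(s)\le0\qquad\text{and}\qquad\phi(s)+\phi(s+\pi/b)\le0 .
\]
Now $\cos bs\le0$ on the first half-period $[t_1,t_1+\pi/b]$. So each point of $[t_1,t]$ where the cosine is positive equals $s+\pi/b$ for an $s\in[t_1,t]$ of the kind just considered. These pairs, and the unpaired points, all contribute at most $0$ to the integral.
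\end{proof}

\subsection{Closing the path}
For $0<\eta<1<R$, let $\mathcal C$ be the polygonal path
\[
3\ \longrightarrow\ 3+2\pi i\eta\ \longrightarrow\ \eta t_0z_0\ \longrightarrow\ Rz_0\ \longrightarrow\ -Ra .
\]
Its first and last sides are vertical, the second is horizontal, and the third passes through $z_0$. With its mirror image in the real axis it bounds a hexagon, which contains $0$ in its interior. The closed hexagon lies in $\Omega$, since it meets the imaginary axis only in $[-2\pi i\eta,2\pi i\eta]$.

\begin{prop}\label{path}
We may choose $\eta$ and $R$ so that $u(z)<U$ for all $z\in\mathcal C\setminus\{z_0\}$.
\end{prop}

\begin{proof}
First consider the segment $\Sigma$ from $2\pi i$ to $t_0z_0=-at_0+2\pi i$. On it,
\[
\Re p(-x+2\pi i)=\frac{x}{x^2+4\pi^2}\Big(\frac{\pi^2}6-\li(e^{-x})\Big)\qquad(0\le x\le at_0).
\]
Both factors are nonnegative and increasing, because $at_0<2\pi$. Hence $\Re p\le u(t_0z_0)<U$ on $\Sigma$. By continuity of $p$ and compactness, there is an $\eta<1$ such that $\Re p<U$ on $\eta'\Sigma$ for all $\eta'\in[\eta,1]$. With Proposition \ref{ray}, this deals with the third side and with the part of the second side where $\Re z\le0$.

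For $x\ge0$, the quantity $|1-e^{t(x+iy)}|$ increases with $x$. So \eqref{u} gives $u(x+2\pi i\eta)\le u(2\pi i\eta)<U$ on the rest of the second side. On the first side, $|1-e^{tz}|\ge e^{3t}-1\ge3t$, and so $u(z)\le1-\log3<0$. On the last side, $u(z)\le|p(z)|\le\pi^2/(3Ra)$, which is less than $U$ for large $R$.
\end{proof}

We fix this path $\mathcal C$ from now on.

\section{The asymptotics of $A_m(\xi,N)$}

\subsection{The saddle-point method}
The next lemma is a case of Perron's method \cite{Pe}; see \cite{OS19} for a general account. We write $[\tau^j]$ for the coefficient of $\tau^j$ in a Taylor series at $0$, and $\|\cdot\|$ for the supremum norm.

\begin{lemma}\label{perron}
Let $J$ be a compact real interval with $0$ in its interior. Let $\Phi$ and $g$ be holomorphic on a fixed complex neighborhood of $J$, with $g$ bounded and $\Re\Phi>0$ on $J$. For each integer $S\ge0$ and all $n\ge1$,
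\[
\int_Je^{-n\tau^2\Phi(\tau)}g(\tau)\,d\tau=\sum_{s=0}^{S-1}\frac{\Gamma(s+\frac12)}{n^{s+1/2}}\,[\tau^{2s}]\frac{g(\tau)}{\Phi(\tau)^{s+1/2}}+O\Big(\frac{\|g\|}{n^{S+1/2}}\Big),
\]
with an implied constant independent of $n$ and $g$.
\end{lemma}

\begin{proof}
The map $\sigma=\tau\,\Phi(\tau)^{1/2}$ is conformal near $0$. Shrinking $J$ to a small interval about $0$ changes the integral by $O(\|g\|e^{-cn})$ for some $c>0$. The image of this interval has its ends in the sectors $|\arg(\mp\sigma)|<\pi/4$, where $\Re\sigma^2>0$. By Cauchy's theorem we may replace it by a small real interval about $\sigma=0$, with an error of the same kind. On that interval,
\[
g\,\frac{d\tau}{d\sigma}=\sum_{j<2S}\beta_j\sigma^j+O(\|g\|\sigma^{2S}),\qquad
\beta_j=\res_{\tau=0}\frac{g(\tau)}{\sigma^{j+1}}=[\tau^j]\frac{g(\tau)}{\Phi(\tau)^{(j+1)/2}}=O(\|g\|).
\]
Integrate against $e^{-n\sigma^2}$ and extend the range to $\R$. The odd powers vanish, and $\int_\R e^{-n\sigma^2}\sigma^{2s}\,d\sigma=\Gamma(s+\frac12)\,n^{-s-1/2}$.
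\end{proof}

Parametrize the third side of $\mathcal C$ by $z=(1+\tau)z_0$ with $\tau\in J:=[\eta t_0-1,R-1]$, and set
\[
\Phi(\tau):=\frac{p(z_0)-p((1+\tau)z_0)}{\tau^2}.
\]
By \eqref{saddle}, $\Phi$ is holomorphic near $J$ and $2\Phi(0)=-z_0e^{z_0}/w_0$. Propositions \ref{ray} and \ref{path} show that $\Re\Phi>0$ on $J$.

Fix a bounded open set $V\supset\mathcal C$ whose closure lies in $\Omega\setminus\{0\}$. By a \emph{weight} we mean a bounded holomorphic function $\psi(z,\ee)$ on $V\times\{|\ee|<\delta\}$, for some $\delta>0$. Given a weight, define functions $g_j$ by the formal identity
\begin{equation}\label{gj}
\psi(z,\ee)\exp\Big(\sum_{\ell\ge0}f_\ell(z)\,\ee^\ell\Big)=\sum_{j\ge0}g_j(z)\,\ee^j,
\end{equation}
and put
\begin{equation}\label{cj}
c_j(\xi,\psi):=\frac{z_0}{(2\pi)^{3/2}\,i}\sum_{s=0}^jk^s\,\Gamma\big(s+\tfrac12\big)\,[\tau^{2s}]\frac{g_{j-s}((1+\tau)z_0)}{\Phi(\tau)^{s+1/2}} .
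\end{equation}
By Cauchy's estimates, $g_j$ and $c_j$ are $O(\|\psi\|)$.

\begin{prop}\label{weighted}
Let $\psi$ be a weight and let $M\ge2/\delta$ be a multiple of $k$. Then
\[
I_M(\xi,\psi):=\frac1{2\pi ik}\int_{\mathcal C}\frac{\psi(z,1/M)}{(\xi e^{z/(kM)})_M}\,dz
=w_0^{-M/k}\Bigg(\sum_{j=0}^{r-1}\frac{c_j(\xi,\psi)}{M^{j+1}}+O\Big(\frac{\|\psi\|}{M^{r+1}}\Big)\Bigg),
\]
with an implied constant depending only on $k$, $r$ and $\delta$. Moreover $c_0(\xi,\psi)=K(\xi)\,\psi(z_0,0)$.
\end{prop}

\begin{proof}
Let $n=M/k$. By Theorem \ref{product} with $L=r+1$ and Taylor's theorem in $\ee$, the integrand equals
\[
\frac{P(z)^n}{\sqrt{2\pi n}}\Bigg(\sum_{j=0}^r\frac{g_j(z)}{M^j}+O\Big(\frac{\|\psi\|}{M^{r+1}}\Big)\Bigg)
\]
uniformly on $\mathcal C$. By Proposition \ref{path}, $|P|\le|w_0|^{-1}$ on $\mathcal C$, so the error here is acceptable. On the first, second and fourth sides, $\max|P|<|w_0|^{-1}$ by compactness, so these sides are negligible. On the third side $P(z)^n=w_0^{-n}e^{-n\tau^2\Phi(\tau)}$. Up to the stated error, $I_M(\xi,\psi)$ is therefore
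\[
\frac{z_0\,w_0^{-n}}{(2\pi)^{3/2}\,ik\sqrt n}\sum_{j=0}^r\frac1{M^j}\int_Je^{-n\tau^2\Phi(\tau)}g_j((1+\tau)z_0)\,d\tau .
\]
Apply Lemma \ref{perron} to the $j$th integral with $S=r-j$. Since $k^{-1}n^{-s-1}=k^sM^{-s-1}$, collecting powers of $M$ gives the expansion.

For $j=0$, formula \eqref{cj} is
\[
c_0(\xi,\psi)=\frac{z_0}{2\pi i}\cdot\frac{e^{f_0(z_0)}}{(2\Phi(0))^{1/2}}\,\psi(z_0,0).
\]
The three factors of $2\Phi(0)=(-z_0)(1-w_0)\,w_0^{-1}$ have arguments in $(-\pi/2,0)$, $(0,\pi/2)$ and $(0,\pi/2)$, so the square root may be taken factor by factor. Also $(1-w_0)^{1/2}=e^{(z_0-2\pi i)/2}=-e^{z_0/2}$. With \eqref{branch} we obtain
\[
(2\Phi(0))^{1/2}=-\frac{(-z_0)^{1/2}e^{z_0/2}}{w_0^{1/2}},\qquad
e^{f_0(z_0)}=\frac{(-z_0/k)^{1/2}}{(1-e^{z_0/k})^{1/2}}\prod_{\nu=1}^{k-1}E_\nu(z_0)^{\nu/k-1/2}.
\]
Substituting these gives \eqref{K}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec-main}

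\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $N$ is large, since finitely many values can be absorbed into the implied constant. Write $N=M-v$ with $k\mid M$ and $0\le v\le k-1$. For $q=\xi e^{z/(kM)}$, restoring the last $v$ factors gives
\begin{equation}\label{Pi}
\frac1{(q)_N}=\frac{\Pi_\xi(z,1/M)}{(q)_M},\qquad\text{where}\quad\Pi_\xi(z,\ee):=\prod_{j=0}^{v-1}\bigl(1-\xi^{-j}e^{(1-j\ee)z/k}\bigr).
\end{equation}
Changing variable from $q$ to $z$ in the residue, we find
\[
A_m(\xi,N)=\res_{q=\xi}\frac1{(q-\xi)^{m+1}(q)_N}=\frac{M^m}k\res_{z=0}\frac{\psi_\xi(z,1/M)}{(\xi e^{z/(kM)})_M},
\]
where
\[
\psi_\xi(z,\ee):=\xi^{-m}\Big(\frac zk\Big)^{-m-1}e^{\ee z/k}\Big(\frac{\ee z/k}{e^{\ee z/k}-1}\Big)^{m+1}\Pi_\xi(z,\ee).
\]
This is a weight for small $\delta$. When $M$ is large, Theorem \ref{product} shows that $z=0$ is the only possible singularity in the closed hexagon, so we may compute the residue by integrating around its boundary. Conjugating both $z$ and $\xi$ conjugates the integrand. Hence the two halves of the boundary give
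\[
A_m(\xi,N)=M^m\Big(I_M(\xi,\psi_\xi)+\overline{I_M(\overline\xi,\psi_{\overline\xi})}\Big).
\]
Insert Proposition \ref{weighted}, and expand each power $M^{m-1-\ell}=N^{m-1-\ell}(1+v/N)^{m-1-\ell}$ by the binomial series. The result is \eqref{maineq}, with
\begin{equation}\label{emj}
e_{m,j}(\rho,N_k)=w_0^{-v/k}\sum_{\ell=0}^j\binom{m-1-\ell}{j-\ell}v^{j-\ell}\,c_\ell(\rho,\psi_\rho).
\end{equation}
In particular $e_{m,0}(\rho,N_k)=K(\rho)\,\rho^{-m}(z_0/k)^{-m-1}\,w_0^{-v/k}\,\Pi_\rho(z_0,0)$. To obtain \eqref{em0} it remains to see that
\begin{equation}\label{H}
w_0^{-v/k}\,\Pi_\rho(z_0,0)=H(\rho,N_k).
\end{equation}
If $v=0$, both sides are $1$. Otherwise $v=k-N_k$ and $\Pi_\rho(z_0,0)=\prod_{j=N_k+1}^k(1-\rho^je^{z_0/k})$. The same product over all $1\le j\le k$ is $1-e^{z_0}=w_0$, and \eqref{H} follows.
\end{proof}

\subsection{The form of the coefficients}
Formula \eqref{emj} is the one in \cite[Sect.~4.3]{OS20}, in different notation. To see this, differentiate \eqref{branch}: for $\ell\ge1$ and $\Re z<0$,
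\[
F_\nu^{(\ell)}(z)=-k^{-\ell}\operatorname{Li}_{1-\ell}(\xi^{-\nu}e^{z/k})+\delta_{\nu,0}\,(\ell-1)!\,(-z)^{-\ell},
\]
where $\operatorname{Li}_s(w)=\sum_{j\ge1}w^j/j^s$. The last term cancels the contribution of Stirling's series to $f_\ell$. Also $B_{\ell+1}F_0^{(\ell)}(0)$ is $1/(12k)$ for $\ell=1$ and $0$ for $\ell\ge2$. In the notation of \cite{OS20} we therefore have $f_\ell(z)=f_{\xi,\ell}(z/k)$ and $e^{f_0(z)}=\sqrt{2\pi}\,g_\xi(z/k)$. For the weight $\psi_\xi$, \eqref{gj} then gives
\[
g_j(z)=\sqrt{2\pi}\,\xi^{-m}g_\xi(z/k)\,\gamma^*_{\xi,m,j}(z/k,v).
\]
Expanding the power of $\Phi$ in \eqref{cj} by the binomial series turns $c_j(\xi,\psi_\xi)$ into the number $e^*_{m,j}(\xi,N_k)$, which is written there with Bell polynomials.

\section{Sylvester waves}

\begin{proof}[Proof of Theorem \ref{waves}]
Only finitely many $n$ are allowed for each $N$, so we may again take $N$ large. Write $N=M-v$ as before and put $h=z/(kM)$ in \eqref{wave}. Then $nh=\lambda(1-v/M)z/k$, and \eqref{Pi} leads to the weights
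\[
\chi_\xi(z,\ee):=-\xi^{-n}e^{-\lambda(1-v\ee)z/k}\,\Pi_\xi(z,\ee).
\]
They depend on $N$ and $n$ only through $\lambda$, $N_k$ and $n_k$. With $\delta=1$, their norms are bounded in terms of $k$ and $\lambda'$. Integrating around the hexagon and pairing $\xi$ with $\overline\xi$ gives
\[
W_k(N,n)=\frac2M\Re\sum_\xi I_M(\xi,\chi_\xi).
\]
Proposition \ref{weighted} and the binomial series now prove the theorem, with
\begin{equation}\label{alj}
a_{\lambda,j}(N_k,n_k)=2w_0^{-v/k}\sum_{\ell=0}^j\binom{-2-\ell}{j-\ell}v^{j-\ell}\sum_\xi c_\ell(\xi,\chi_\xi).\qedhere
\end{equation}
\end{proof}

By \eqref{H}, the leading coefficient is $a_{\lambda,0}(N_k,n_k)=-2e^{-\lambda z_0/k}\sum_\xi\xi^{-n_k}K(\xi)H(\xi,N_k)$, in agreement with \cite[Sect.~6]{OS20}.

\end{document}
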